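\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\theoremstyle{definition}
\newtheorem{REM}[TEO]{Remark}

\newcommand\proj{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\OO{\mathcal O}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The rank of the second Gaussian map in every gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rank of the second Gaussian map of the general $d$-gonal curve of genus $g$, for all $d$ and $g$. The map is surjective exactly when $d=6$ and $g\geq 22$, or $d\geq 7$ and $g\geq 18$. For $g$ above an explicit bound we also compute the rank of the $k$-th Gaussian map, which is then surjective if and only if $d\geq k+4$.
\end{abstract}

\maketitle

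\section{Introduction}

The rank of the first Gaussian map of a canonical curve depends on the gonality. Hyperelliptic and trigonal curves were treated by Ciliberto and Miranda \cite{cm}, and tetragonal curves by Brawner \cite{br}. Ciliberto and Lopez \cite{cl} proved surjectivity for the general $d$-gonal curve when $d=5$, $g\geq 15$, when $d=6$, $g\geq 13$, and when $d\geq 7$, $g\geq 12$.

This paper concerns the same question for the second Gaussian map $\mu_2:I_2(K_X)\to H^0(4K_X)$, which is induced by the second fundamental form of the period map (\cite{cpt}). Colombo and Frediani \cite{cf} showed that its rank is $2g-5$ on hyperelliptic curves and $4g-18$ on trigonal curves of genus $g\geq 8$. They also constructed curves of infinitely many genera, starting from $71$, for which it is surjective. Calabri, Ciliberto and Miranda \cite{ccm} then proved, using a computer for $g\leq 18$, that $\mu_2$ has \emph{maximal rank} on the general curve: it is injective for $g\leq 17$ and surjective for $g\geq 18$.

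We settle all the gonalities between these two extremes. Let $X$ be a general $d$-gonal curve of genus $g$, with $4\leq d\leq (g+3)/2$. We prove (Theorems \ref{low} and \ref{seven}) that $\mu_2$ has maximal rank, with exactly the following exceptions:
$$
\begin{array}{c|c|c}
d & g & \rk\mu_2\\ \hline
4 & g\geq 11 & 6g-31\\
5 & g\geq 14 & \min(8g-48,\ 7g-22)\\
6 & 17,\ 18,\ 19,\ 20,\ 21 & 101,\ 111,\ 120,\ 131,\ 138
\end{array}
$$
By semicontinuity, a curve of genus $g$ and gonality $d$ with surjective $\mu_2$ exists if and only if $d=6$ and $g\geq 22$, or $7\leq d\leq (g+3)/2$ and $g\geq 18$. No machine computation is used.

The method also applies to the higher Gaussian maps $\mu_k$. Rios Ortiz \cite{ro} proved their surjectivity for the general curve of genus $g>4(k+2)^2+2$. Faro, Frediani and Lacopo extended the examples of \cite{cf} to them \cite{ffl2}, and found their rank on hyperelliptic curves for even $k$ \cite{ffl}. For even $k$, Lacopo \cite{lac} obtained the lower bound $2g-4k-2$ on the general trigonal curve of large genus. We compute the rank for all $k$ and $d$ when $g$ exceeds an explicit bound, which is not sharp (Theorem \ref{higher}).

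The computations rest on a filtration of the kernel of $\mu_k$ by spaces of sections of vector bundles $F_m$ on $\proj^1$. It extends the factorization of $\mu_2$ in \cite[Lemma 4.1]{cf}, and comes from the curve in $X\times X$ used by Kouvidakis \cite{kou}. The bundle $F_2$ is the bundle of quadrics studied by Bujokas and Patel \cite{bp}, from whom we borrow the technique of gluing covers and comparing directrices. The irregular values for $d=6$, $g=19,21$ are due to the outer automorphism of $S_6$, through the bundle behind the ``exotic invariants'' of \cite{cvz}.

Section 2 introduces the bundles $F_m$, and Section 3 collects the degenerations used to study them. Section 4 treats all Gaussian maps in large genus. Section 5 computes the rank of $\mu_2$ for $d=4,5,6$, and Section 6 proves maximal rank for $d\geq 7$.

\section{Gaussian maps and pencils}

We work over $\C$. Let $L$ be a line bundle on a smooth curve $X$, and put $K=K_X$. We denote by $I_m(L)$ the space of sections of $L\boxtimes L$ which vanish to order $m$ on the diagonal and satisfy $s(y,x)=(-1)^ms(x,y)$. Thus $I_0(L)=S^2H^0(L)$ and $I_1(L)=\Lambda^2H^0(L)$. Taking the leading term along the diagonal defines the Gaussian map
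$$\mu_{m,L}:I_m(L)\to H^0(2L+mK),\qquad \ker\mu_{m,L}=I_{m+2}(L).$$
We write $\mu_m=\mu_{m,K}$.

Let $t$ be an affine coordinate on $\proj^1$. A \emph{cover} is a finite map $f:X\to\proj^1$ of degree $d$ from a nodal, possibly disconnected curve, which is \'etale over $\infty$ and has at most one non-\'etale point in each fibre. We require that at such a \emph{special point} $X$ be given by $z^2=t-t_0$ or by $z^2=(t-t_0)^2$. The \emph{weight} $n$ of the cover is half the number of special points of the first kind plus the number of nodes. For a connected cover $n=g+d-1$. We put $A=f^*\OO(1)$.

Smooth connected covers of given degree and weight form an irreducible family, and a \emph{general cover} is a general member of it. For $d\leq (g+3)/2$ it gives the general $d$-gonal curve, which specializes to curves of any lower gonality.

For $S\subset\{1,\dots,d\}$ let $V_S\subset\C^d$ be spanned by the vectors $\alpha_{ab}=e_a-e_b$ with $a,b\in S$. Fix $m\geq 1$ and put $u\cdot v=u\otimes v+(-1)^mv\otimes u$. Let $W$ be the space of $d\times d$ matrices with
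$$s_{ba}=(-1)^ms_{ab},\qquad s_{aa}=0,\qquad \textstyle\sum_b s_{ab}=0 .$$
For $d\geq 4$ it is an irreducible representation of $S_d$. Its dimension is $\rho_m=d(d-3)/2$ for $m$ even and $\rho_m=\binom{d-1}{2}$ for $m$ odd. We set $U_{ab}=\alpha_{ab}\cdot V_{\{a,b\}^c}\subset W$.

Indexing rows and columns by the sheets of a cover turns $W$ into a local system away from the special fibres. Let $F_m=F_m(X)$ be the sheaf on $\proj^1$ of its holomorphic sections which satisfy the following conditions at each special point, where $a,b$ are the sheets that meet and $c,c'$ are other sheets:
\begin{equation}\label{local}
s_{ab}=O(z^{m-2}),\quad s_{ac}=O(z^{-1}),\quad s_{ac}+s_{bc}=O(1),\quad s_{cc'}=O(1).
\end{equation}
For $d\geq 4$ we have $W=U_{ab}\oplus W'\oplus\C w$. Here $W'$ consists of the matrices with $s_{ab}=0$ that are fixed by the transposition $(ab)$, and $w$ is an eigenvector of $(ab)$ with $w_{ab}=1$. Then (\ref{local}) says that locally
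\begin{equation}\label{lattice}
F_m=z^{-1}\OO\, U_{ab}\oplus\OO\, W'\oplus z^{m-2}\OO\, w .
\end{equation}
Hence $F_m$ is a vector bundle with
$$\rk F_m=\rho_m,\qquad \deg F_m=(d-1-m)n .$$
It varies in a family of bundles when a node is smoothed to $z^2=(t-t_0)^2-\epsilon$. For $d=2$ all the $F_m$ vanish. For $d=3$ they vanish if $m$ is even, and the formulas above hold if $m$ is odd.

A bundle on $\proj^1$ is \emph{balanced} if the degrees of its summands differ by at most one. We write $F\geq\nu$ or $F\leq\nu$ if all these degrees satisfy the inequality.

From now on in this section $X$ is smooth and connected. Let $E$ be the kernel of the trace $f_*\omega_f\to\OO$. It has rank $d-1$ and degree $n$, and $H^0(K-iA)=H^0(E(-2-i))$ for $i\geq 0$. By (\ref{lattice}), $F_m\subset E\otimes E$, $F_1=\Lambda^2E$, and $F_2$ is the kernel of $S^2E\to f_*\omega_f^2$. We use two known facts about a general cover:
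\begin{itemize}
\item $E$ is balanced, so that $h^0(K-iA)=\max(0,g-i(d-1))$ (\cite{bal});
\item $F_2$ is balanced if $g\geq (d-1)(d-3)$ (\cite[Main Theorem]{bp}).
\end{itemize}

\begin{LEM}\label{seq}
For $m\geq 1$, $i\geq 0$ and $L=K-iA$ there is an exact sequence
$$0\to I_{m-1}(L-A)\xrightarrow{\ t-t'\ } I_m(L)\to H^0(F_m(-4-2i)).$$
\end{LEM}

\proof
On the product of the sheets $a$ and $b$ write $s\in I_m(L)$ as $s_{ab}(t,t')\,dt\,dt'$, and send $s$ to the matrix $(s_{ab}(t,t))$. Its diagonal is zero. Its row sums vanish, because holomorphic forms have trace zero. Near a ramification point $s=(z-z')^mh(z,z')\,dz\,dz'$ and $dt=2z\,dz$, so $s_{ab}=O(z^{m-2})$. The other conditions in (\ref{local}) are immediate. The matrix is zero exactly when $s$ vanishes on the reduced divisor $X\times_{\proj^1}X$, which is cut out by the skew section $t-t'$ of $A\boxtimes A$.
\qed

\medskip
For $L=K-iA$ and $r=g-i(d-1)$, the expected dimension of $I_m(L)$ is
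$$e_m(i)=\frac{r(r+(-1)^m)}{2}-\sum_{0\leq l<m,\ l\equiv m\ (2)}\chi(2L+lK).$$
A direct computation gives, for $d\geq 4$,
\begin{equation}\label{euler}
e_m(i)-e_{m-1}(i+1)=(d-1-m)n-(3+2i)\rho_m=\chi(F_m(-4-2i)).
\end{equation}

\begin{LEM}\label{expected}
Let $X$ be a general cover with $d\geq 4$, and let $L=K-iA$ with $id<g-1$.

(i) We have $\dim I_m(L)\geq e_m(i)$. Equality holds if and only if $\mu_{l,L}$ is surjective for all $l<m$ with $l\equiv m \pmod 2$.

(ii) Equality holds if $\dim I_{m-1}(L-A)=e_{m-1}(i+1)$ and $F_m\geq 3+2i$.
\end{LEM}

\proof
Part (i) holds because $h^0(L)=r$ and the bundles $2L+lK$ are non-special. Part (ii) follows from (i), Lemma \ref{seq} and (\ref{euler}).
\qed

\begin{LEM}\label{lift}
If $E\geq 3$ and $\mu_{0,K-2A}$ is surjective, then $I_3(K-A)\to H^0(F_3(-6))$ is surjective.
\end{LEM}

\proof
Since $E(-3)$ is globally generated, a section of $F_3(-6)\subset(\Lambda^2E)(-6)$ comes from some $s\in\Lambda^2H^0(K-A)$. By the local computation in Lemma \ref{seq}, $\mu_{1,K-A}(s)$ vanishes at the ramification points. So it equals $dt\cdot\mu_{0,K-2A}(s')$ for some $s'\in S^2H^0(K-2A)$. Then $s-(t-t')s'$ is the required lifting.
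\qed

\section{Degenerations of covers}

Let $Y$ be a cover whose fibre over $\infty$ is numbered, and suppose that $F_m(Y)=\OO(\nu+1)^u\oplus\OO(\nu)^{\rho_m-u}$. The fibre $U\subset W$ of the first summand at $\infty$ is the \emph{directrix}, and we say that $Y$ has \emph{type} $(\nu,U)$.

\begin{LEM}\label{glue}
Let $Y_1,\dots,Y_l$ be covers of degree $d$, of types $(\nu_i,U_i)$. Fix distinct points $x_i\in\proj^1$. Let $H$ be the bundle of $W$-valued functions with at most a simple pole at each $x_i$, with residue in $U_i$, twisted by $\OO(\sum\nu_i)$. Then there is a smooth cover $X$, whose weight is the sum of the weights of the $Y_i$, such that
$$h^q(F_m(X)(j))\leq h^q(H(j))\qquad\text{for all } q,j.$$
It is connected if the connected components of the $Y_i$ together link all $d$ sheets.
\end{LEM}

\proof
Attach the base of $Y_i$ at $\infty$ to the point $x_i$ of a further line, the \emph{spine}. Attach $Y_i$ to the trivial cover of the spine according to the numbering. The resulting cover is trivial near the nodes of the base, so it extends over a plumbing of these nodes, and (\ref{lattice}) defines a vector bundle on the total space.

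Twist this bundle by a line bundle of total degree $j$ which has degree $-\nu_i-1$ on the $i$-th attached line. The sections on the central fibre are then the sections on the spine whose value at each $x_i$ lies in $U_i$. These form $H^0(H(j))$. Now smooth the nodes of the cover and apply semicontinuity.
\qed

\begin{REM}\label{variants}
We shall use the following complements.

(a) Each $U_i$ may be replaced by a limit of directrices. One may also mark points over the spine and allow prescribed poles in their fibres.

(b) The inequality for $q=1$ remains true if $F_m(Y_i)$ merely contains a bundle of type $(\nu_i,U_i)$ which agrees with it near $\infty$. In particular, if $F_m(Y_i)\geq\nu_i$ for all $i$, then $F_m(X)\geq\sum\nu_i$.

(c) If the $U_i$ are independent, then $H$ is balanced. If they span $W$, then $H\geq 1+\sum\nu_i$.

(d) Let $l=2$ and let $U_1$ be zero, a line or a hyperplane. Since $W$ is irreducible, after renumbering the sheets of $Y_1$ we have $U_1\cap U_2=0$ or $U_1+U_2=W$. In both cases $H$ is balanced, and hence so is $F_m(X)$.
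\end{REM}

Our basic covers are unions of $d$ copies of $\proj^1$. In a \emph{star} on $S$, one sheet of $S$ is joined by a node to each of the other sheets of $S$, and there are no further nodes. Its weight is $|S|-1$.

\begin{LEM}\label{star}
Let $d\geq 4$, $m\geq 2$ and $|S|<d$.

(i) If $|S|=m$, a star on $S$ has type $(0,V_S\cdot V_{S^c})$.

(ii) If $|S|=m+1$, a star on $S$ has $0\leq F_m\leq 1$. For distinct $a,b,a',b'\in S$ and $c\notin S$, the space
$$V_S\cdot V_{S^c}+U_{ab}+\C\,\alpha_{bc}\cdot\alpha_{a'b'}$$
is a limit of directrices of such stars.
\end{LEM}

\proof
Let $a$ be the central sheet. Let $i,j,l$ run over the other sheets of $S$, the node on the sheet $j$ lying over $t_j$. A section of $F_m(-1)$ has the form
$$s=\sum_j\frac{\alpha_{aj}\cdot v_j}{t-t_j},\qquad v_j\in V_{\{a,j\}^c},$$
where $s_{ai}=\sum_{j\neq i}(v_j)_i/(t-t_j)$ must vanish to order $m-2$ at $t_i$. Its value at $\infty$ is $\sum\alpha_{aj}\cdot v_j$.

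In case (i) we get $s_{ai}=0$, that is, $v_j\in V_{S^c}$ for all $j$. In case (ii), $s_{ai}$ is a constant multiple of $(t-t_i)^{m-2}/\prod_{j\neq i}(t-t_j)$. The values at $\infty$ are then spanned by $V_S\cdot V_{S^c}$ and the $m$ vectors
$$u_i=\sum_{j\neq i}\frac{(t_j-t_i)^{m-2}}{\prod_{l\neq i,j}(t_j-t_l)}\ \alpha_{aj}\cdot\alpha_{ic},$$
which satisfy $(u_i)_{aj}=\delta_{ij}$. In both cases evaluation at $\infty$ is injective and $h^0(F_m(-1))=\deg F_m$. Hence $0\leq F_m\leq 1$.

Finally let $t_b\to\infty$. For $i\neq b$ we have $u_i\to\alpha_{ab}\cdot\alpha_{ic}$. If moreover $t_{a'}\to t_{b'}$, a multiple of $u_b$ tends to $\alpha_{a'b'}\cdot\alpha_{bc}$. These $m$ limits are independent modulo $V_S\cdot V_{S^c}$.
\qed

\medskip
Put $P_m(Y)=F_m(Y\sqcup\proj^1)$. If we delete the row and column of the extra sheet, its sections are described like those of $F_m(Y)$, except that only the sum of all the entries has to vanish. A \emph{square} or a \emph{pentagon} is a cycle of four or five copies of $\proj^1$.

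\begin{LEM}\label{polygon}
For a square, $P_4$ is trivial. For a pentagon, $P_3=\OO(1)^{10}$ and $F_3=\OO(1)^5\oplus\OO$.
\end{LEM}

\proof
In view of the degrees and of the inclusion $F_3\subset P_3$, it suffices to show that $P_4(-1)$, respectively $P_3(-2)$, has no sections. In both cases $s_{i,i+1}$ has at most two poles and at least three zeros, so it vanishes.

For the square, (\ref{local}) then shows that $s_{13}$ and $s_{24}$ have no poles, so they vanish too. For the pentagon, with nodes over the points $t_{i,i+1}$, it gives
$$s_{i,i+2}=c_i\Big(\frac1{t-t_{i+2,i+3}}-\frac1{t-t_{i-1,i}}\Big),\qquad c_i+c_{i+3}=0 .$$
Since the indices are taken modulo $5$, all the $c_i$ vanish.
\qed

\begin{LEM}\label{sheet}
Let $Y$ be a general cover of degree $d\geq 2$ and weight $n$. Let $Y'$ be obtained by attaching a new sheet $\proj^1$ at $a\geq 0$ general points. For $m\geq 2$ there is an exact sequence
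$$0\to F_m(Y)\to F_m(Y')\to G,$$
where $G$ is balanced of rank $d-1$ and degree $n+(d-m)a$. The last map is surjective if $d\geq 4$.
\end{LEM}

\proof
Let $y_1,\dots,y_a$ be the points. Let $G\subset E(\sum f(y_i))$ consist of the sections which vanish to order $m-1$ at each $y_i$. By (\ref{local}), the new column of a section of $F_m(Y')$ lies in $G$, and the sections whose new column is zero form $F_m(Y)$. For $d\geq 4$ ranks and degrees add up, which gives surjectivity.

Multiples of general points impose the maximal number of conditions on any linear system on $Y$. Since $E$ is balanced, we get $h^0(G(j))=\max(0,\chi(G(j)))$ for all $j$. So $G$ is balanced.
\qed

\begin{PROP}\label{negative}
For a general cover and $m\geq d-1$ we have $H^0(F_m(-3))=0$.
\end{PROP}

\proof
This is clear for $d\leq 3$. Otherwise apply Lemma \ref{sheet} to a rational cover $Y$ of degree $d-1$, with $a=g+1$. Here $E=\OO(1)^{d-2}$, so $F_m(Y)\leq 2$. Moreover $\deg G\leq d-2$, so $G\leq 1$.
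\qed

\section{Surjectivity in large genus}

\begin{LEM}\label{positive}
Let $2\leq j\leq d-2$ and $\nu\geq 1$. A general cover has $F_j\geq\nu$ as soon as
$$n\geq\nu\Big(\frac{\rho_j\log\rho_j}{d-1-j}+j-1\Big)+d^2 .$$
\end{LEM}

\proof
For $|S|=j$ let $\pi_S$ be the orthogonal projection of $W$ onto $V_S\cdot V_{S^c}$, which has dimension $u=(j-1)(d-1-j)$. By Schur's lemma the average of the $\pi_S$ is $u/\rho_j$ times the identity. So for any orthogonal projection $\pi$ there is an $S$ with
$$\rk(\pi\pi_S)\geq\tr(\pi\pi_S)\geq (u/\rho_j)\rk\pi .$$
Choosing the sets $S$ one at a time, we can therefore multiply the codimension of the span by at most $1-u/\rho_j$ at each step. Thus at most $(\rho_j/u)\log\rho_j+1$ of the spaces $V_S\cdot V_{S^c}$ suffice to span $W$. Gluing the corresponding stars gives a cover with $F_j\geq 1$, whose weight is at most the expression in brackets.

Glue $\nu$ such covers, and $d-j+1$ further stars of weight $j-1$ which make the result connected. The weight still missing is at least $(j-1)(j-2)$. It can therefore be supplied by stars of weights $j-1$ and $j$, which have $F_j\geq 0$. We conclude by Remark \ref{variants}(b).
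\qed

\begin{TEO}\label{higher}
Let $k\geq 1$, $2\leq d\leq (g+3)/2$ and $b=\min(d,k+4)$. Assume that $g\geq 2(k+6-b)\,b^2\log b$. Then the following hold for the general $d$-gonal curve of genus $g$.

(i) If $d\geq k+4$, then $\mu_k$ is surjective.

(ii) If $d=k+3$, then $\mu_k$ has corank $3\rho_k$.

(iii) If $d\leq k+2$, then $\mu_k$ is not surjective, and
$$\rk\mu_k=(d-1)\big(2g-2(k+3-d)(d-1)+(-1)^d\big)-4d\Big\lfloor\frac{d-2}{2}\Big\rfloor .$$
\end{TEO}

\proof
Suppose first that $d\leq k+4$. The hypothesis implies $g>(k+4)d$. We claim that for $m\leq k+2$
\begin{equation}\label{dim}
\dim I_m(K)=e_l(m-l),\qquad l=\min(m,d-2).
\end{equation}
By Lemma \ref{seq} and Proposition \ref{negative}, $I_m(K)\cong I_l(K-(m-l)A)$. This proves the claim if $l\leq 1$. Otherwise, by Lemma \ref{expected} and induction, it suffices to show that $F_j\geq 3+2(m-j)$ for $2\leq j\leq l$. We have
$$3+2(m-j)\leq(2k+11-2d)(d-1-j),$$
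$$\rho_j\log\rho_j+(j-1)(d-1-j)\leq d^2\log d,$$
so Lemma \ref{positive} applies.

Now $\rk\mu_k=\dim I_k(K)-\dim I_{k+2}(K)$. For $d\leq k+2$ this is $e_{d-2}(k+2-d)-e_{d-2}(k+4-d)$, which gives (iii). For $d=k+3$, formula (\ref{euler}) gives $\dim I_{k+2}(K)=e_{k+2}(0)+3\rho_k$, whence (ii). For $d=k+4$ we get $\dim I_{k+2}(K)=e_{k+2}(0)$. This equality persists in higher gonality by semicontinuity, and it gives (i).
\qed

\begin{REM}
For $d=3$ the proof gives $I_m(K)\cong\Lambda^2H^0(K-(m-1)A)$ for $m\geq 1$, in every genus. So on the general trigonal curve $\rk\mu_k=4g-8k-2$ whenever $g\geq 2k+2$, and $\mu_2$ is injective for $g\leq 7$.
\end{REM}

\section{Tetragonal, pentagonal and hexagonal curves}

By Lemma \ref{seq}, the kernel $I_4(K)$ of $\mu_2$ is controlled by $\Lambda^2H^0(K-3A)$ and by the bundles $F_2(-8)$, $F_3(-6)$ and $F_4(-4)$. We first find the splitting types that we need.

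\begin{PROP}\label{types}
Consider a general cover of degree $d$ and weight $n$.

(i) If $d=5$ and $n\geq 9$, then $F_3$ is balanced.

(ii) If $d=6$ and $n\geq 18$, then $F_4$ is balanced.

(iii) If $d=6$ and $n\geq 10$, then $F_3\cong(\Lambda^2N)(-n)$, where $N$ is balanced of rank $5$ and degree $3n$.
\end{PROP}

\proof
(i) Identify $W$ with $\Lambda^2\C^4$ by deleting the fifth row and column. Then $U_{a5}$ becomes $U_a=e_a\wedge V_{\{1,\dots,4\}\setminus a}$, and it is the directrix of a star of weight $2$. A skew form $\lambda$ annihilates $U_a$ when $\lambda_{ab}$ has the same value $c_a$ for all $b\neq a$. If this holds for $a=1,2,3$, then $c_1=-c_2=c_3=-c_1$, so $\lambda=0$. Hence
\begin{equation}\label{three}
\Lambda^2\C^4=U_1\oplus U_2\oplus U_3 .
\end{equation}
We obtain balanced covers of weights $2$ and $4$, and a cover of weight $6$ with $F_3=\OO(1)^6$. The pentagon is connected and its directrix is a hyperplane. By Remark \ref{variants}(d) we reach every weight $5a+2b$ with $a\geq 1$ and $b\geq 0$.

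(ii) Here $\dim W=9$. By Lemma \ref{star} we may use the directrices $U_{ab}$ in weight $3$ and $U_{ab}+\C\,\alpha_{bc}\cdot\alpha_{a'b'}$ in weight $4$. The sum $U_{12}+U_{13}$ is direct, and the entries $s_{45},s_{46},s_{56}$ vanish on it. These three entries are dual to the vectors
$$w_1=\alpha_{14}\cdot\alpha_{35},\qquad w_2=\alpha_{16}\cdot\alpha_{24},\qquad w_3=\alpha_{15}\cdot\alpha_{26}.$$
So $U_{12}+\C w_1$ and $U_{13}+\C w_2$ are independent, and there are balanced covers of weights $3,4,6,7,8$. The last one is connected, and its directrix is a hyperplane.

The space $U_{14}$ contains $\alpha_{14}\cdot\alpha_{35}$ and $\alpha_{14}\cdot\alpha_{36}$, so $U_{12}$, $U_{13}$ and $U_{14}+\C w_3$ span $W$. This gives a cover of weight $10$ with $F_4=\OO(2)\oplus\OO(1)^8$. By Remark \ref{variants}(d) we reach the weights $8a+10b+c$ with $a\geq 1$, $b\geq 0$ and $c\in\{0,3,4,6,7\}$. These include all $n\geq 18$.

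(iii) Let $\tilde V$ be the standard representation of $S_6$ twisted by an outer automorphism. A transposition $(ab)$ splits it into eigenspaces $\tilde V^+$ and $\tilde V^-$, of dimensions $2$ and $3$. The two irreducible representations of $S_6$ of dimension $10$ differ by the sign character. The trace of $(ab)$ is $2$ on $W$ and $-2$ on $\Lambda^2\tilde V$, so $W\cong\Lambda^2\tilde V\otimes\mathrm{sgn}$.

Under this isomorphism $W'=\tilde V^+\otimes\tilde V^-$. Also $U_{ab}=\Lambda^2\tilde V^-$, since $U_{ab}$ is the only three-dimensional subspace of $U_{ab}\oplus\C w$ stable under the permutations of the other four sheets. For any cover, define $N$ from the local system $\tilde V$ by the local rule $N=\OO\,\tilde V^+\oplus z^{-1}\OO\,\tilde V^-$. It has degree $3n$, and (\ref{lattice}) gives $F_3\cong(\Lambda^2N)(-n)$.

Lemma \ref{glue} and Remark \ref{variants} apply equally to $N$. For a union of lines with a single node, $N$ has type $(0,\tilde V^-)$. The spaces $\tilde V^-$ of $(12)$ and $(13)$ span $\tilde V$, because the twisted $S_3$ is transitive on six letters and so fixes no non-zero vector. Hence there is a balanced cover of weight $2$ whose directrix is a line. A pentagon together with an isolated sheet has $N=\OO(3)^5$ by Lemma \ref{polygon}. Two of these can be glued into a connected cover of weight $10$. Remark \ref{variants}(d) now gives every $n\geq 10$.
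\qed

\medskip
Explicitly, in case (iii) the degrees of the summands of $F_3$ are as follows, with multiplicities written as exponents:
\begin{equation}\label{six}
\begin{array}{ll}
n=5q: & q^{10},\\
n=5q+1: & (q+1)^3,\ q^6,\ q-1,\\
n=5q+2: & (q+1)^4,\ q^6,\\
n=5q+3: & (q+1)^6,\ q^4,\\
n=5q+4: & q+2,\ (q+1)^6,\ q^3.
\end{array}
\end{equation}

\begin{TEO}\label{low}
Let $X$ be a general $d$-gonal curve of genus $g\geq 2d-3$.

(i) For $d=4$, $\mu_2$ is injective if $g\leq 10$ and has rank $6g-31$ if $g\geq 11$.

(ii) For $d=5$, $\mu_2$ is injective if $g\leq 13$. It has rank $8g-48$ if $14\leq g\leq 26$, and rank $7g-22$ if $g\geq 26$.

(iii) For $d=6$, $\mu_2$ is injective if $g\leq 16$ and surjective if $g\geq 22$. For $g=17,\dots,21$ its rank is $101$, $111$, $120$, $131$, $138$.
\end{TEO}

\proof
Injectivity passes to higher gonality. So we may assume $g\geq 11$ for $d=5$ and $g\geq 14$ for $d=6$.

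We start with $I_2(K-2A)$. For $d=4,5,6$ respectively we have
$$\chi(F_2(-8))=g-11,\qquad 2g-27,\qquad 3g-48 .$$
The theorem of Bujokas and Patel shows that $F_2$ is balanced in all our cases except $d=6$, $g=14$. In that case Lemma \ref{sheet}, applied to a cover of degree $5$ and weight $17$ with $a=2$, gives $F_2\leq 7$. Since $h^0(K-3A)=\max(0,g-3d+3)$, Lemma \ref{seq} gives $I_2(K-2A)=0$ for $g\leq 10$, $13$, $16$ respectively. For larger $g$, Lemma \ref{expected} gives $\dim I_2(K-2A)=e_2(2)$. As $\dim I_2(K)=\binom{g-2}{2}$, we then have
\begin{equation}\label{first}
\dim I_2(K)-\dim I_2(K-2A)=6g-31,\qquad 8g-48,\qquad 10g-69 .
\end{equation}

For $d=4$, Proposition \ref{negative} gives $I_4(K)\cong I_2(K-2A)$, and (i) follows.

For $d=5$ it gives $I_4(K)\cong I_3(K-A)$. The bundle $F_3(-6)$ is balanced, with Euler characteristic $g-26$. By Lemmas \ref{seq} and \ref{expected},
$$\dim I_3(K-A)=\dim I_2(K-2A)+\max(0,g-26),$$
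which proves (ii).

For $d=6$ the bundle $F_4(-4)$ is balanced, with Euler characteristic $g-22$. If $g\geq 22$, then $F_4\geq 3$, and $F_3\geq 5$ by (\ref{six}). So $\mu_2$ is surjective by Lemma \ref{expected}. If $g\leq 21$, then $I_4(K)\cong I_3(K-A)$. By (\ref{six}), $h^0(F_3(-6))$ is $1$ for $g=19$, is $3$ for $g=21$, and vanishes in the other cases. This gives injectivity for $g\leq 16$. For $17\leq g\leq 21$, Lemma \ref{lift} and (\ref{first}) give $\rk\mu_2=10g-69-h^0(F_3(-6))$.
\qed

\section{Maximal rank for higher gonality}

\begin{TEO}\label{seven}
If $7\leq d\leq (g+3)/2$, then $\mu_2$ has maximal rank on the general $d$-gonal curve of genus $g$.
\end{TEO}

By semicontinuity and Theorem \ref{low}, it suffices to treat $d=7$ and $17\leq g\leq 21$.

\begin{PROP}\label{nineteen}
For $d=7$ and $g=19,20,21$, the map $\mu_2$ is surjective on the general cover.
\end{PROP}

\proof
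Here $n=25,26,27$. By Lemma \ref{expected} it is enough to show that $F_2\geq 7$, $F_3\geq 5$ and $F_4\geq 3$. We apply Lemma \ref{sheet} to general covers $Y$ of degree $6$.

For $F_2$ take $Y$ of weight $21$. Then $F_2(Y)=\OO(7)^9$ and $\deg G\geq 37$, so $F_2\geq 7$.

For $F_3$ and $n>25$ take $Y$ of weight $25$. Then $F_3(Y)=\OO(5)^{10}$ and $\deg G>25$, so $F_3\geq 5$. For $n=25$ take $a=0$ and $Y$ of weights $10$ and $15$. We get covers with $F_3=\OO(2)^{15}$ and $F_3=\OO(3)^{15}$, and we glue them so that their isolated sheets differ.

For $F_4$ take stars on $\{3,4,5,6,7\}$ and $\{1,3,5,6\}$. A limit directrix of the first contains the $7$-dimensional space $U_{12}+U_{34}$. The directrix of the second is the $6$-dimensional space $V_{\{1,3,5,6\}}\cdot V_{\{2,4,7\}}$. Setting $e_1=e_2$ and $e_3=e_4$ kills the former space and is injective on the latter. So together they span the hyperplane $s_{56}=0$.

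Now take $a=0$ and $Y$ of weight $n-7\geq 18$. Then $F_4(Y)\geq 2$ and $G\geq 3$, so $F_4(Y')$ contains a bundle of type $(2,\C s)$, with $s\neq 0$, which agrees with it near $\infty$. Number the sheets of $Y'$ so that $s_{56}\neq 0$ and the isolated sheet is not the second. Gluing $Y'$ to the two stars gives a connected cover with $F_4\geq 3$.
\qed

\medskip
For $g=17,18$ the bundle $F_4(-4)$ has more sections than $I_4(K)$ is expected to have, and we need a different degeneration. The argument is an instance of the Horace method \cite{hir}.

Put $h=g-10\in\{7,8\}$. Let $C_1$ be a general plane quartic, and let $f_1$ be the projection from a general point $o\in C_1$. Let $f_2:C_2\to\proj^1$ be a general cover of degree $4$ and genus $h$. On either curve we write $K$ for the canonical class and $A$ for the pencil. Choose reduced divisors
$$D_1=p_1+\dots+p_8,\qquad D_2=q_1+\dots+q_8,\qquad f_1(p_i)=f_2(q_i)=t_i .$$
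These data form an irreducible family, since $C_1\times_{\proj^1}C_2$ is irreducible. For general data, identifying each $p_i$ with $q_i$ gives a nodal cover $X_0$ of degree $7$ and genus $g$.

For a section $s$ of $(K+D_j)^{\boxtimes 2}$ let $Q(s)$ be its $8\times 8$ matrix of double residues. Define
\begin{align*}
Z_0&=\{s\in H^0(K_{C_1}\boxtimes K_{C_2}) : s \text{ is singular at every } (p_i,q_i)\},\\
Z_1&=\{(s_1,s_2)\in I_4(K_{C_1}+D_1)\oplus I_4(K_{C_2}+D_2) : Q(s_1)=Q(s_2)\}.
\end{align*}
The next lemma is a form of the limit conditions of \cite[\S 1]{ccm}.

\begin{LEM}\label{limit}
For a general cover $X$ of degree $7$ and genus $g$ we have $\dim I_4(K_X)\leq\dim Z_0+\dim Z_1$.
\end{LEM}

\proof
Smooth $X_0$ with local equations $xy=\epsilon$ at the nodes, and let $s\in S^2H^0(\omega_{X_0})$ lie in the limit of the spaces $I_4$. Its restrictions $s_1,s_2$ to $C_1^2$ and $C_2^2$ form an element of $Z_1$.

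At a node, the fibre square of the family is the cone $xy=x'y'$, and the diagonal is a plane through the vertex. A non-zero homogeneous function on the cone which vanishes to order $4$ along this plane has degree at least $4$. So $s$ has multiplicity at least $4$ at the point $(p_i,q_i)$ of $C_1\times C_2$. If $s_1=s_2=0$, then $s$ has no poles on $C_1\times C_2$, and therefore lies in $Z_0$.
\qed

\begin{LEM}\label{zzero}
For general data $Z_0=0$.
\end{LEM}

\proof
The space $Z_0$ depends on $C_1$ only through the points $p_i\in\proj^2$ and their tangent lines. Let $C_1$ tend to a double conic and $o$ to a general point of it. Identify the conic with $\proj^1$ by projection from $o$, in such a way that $o$ corresponds to a general value $\tau$. In the fibre of $f_1$ over a general $t$, two points tend to the point $t$ of the conic and the third tends to $o$. Their tangent lines tend to those of the conic. Take $p_1,\dots,p_7$ of the first kind and $p_8$ of the second.

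It now suffices to show that a section $s$ of $\OO(2)\boxtimes K$ on $\proj^1\times C_2$ vanishes if it is singular at seven general points of the graph of $f_2$ and at a general point $(\tau,q_8)$.

The restriction of $s$ to the graph lies in $H^0(E)\subset H^0(K+2A)$, which has dimension $h+6\leq 14$. So this restriction is zero, and $s=(t-f_2)s'$. The restriction of $s'$ to the graph lies in $H^0(K-q_1-\dots-q_7)$, of dimension $h-7$. If it is zero, then $s'\in(t-f_2)H^0(K-2A)$, a space of dimension $h-6$.

For $h=7$ the point $(\tau,q_8)$ therefore forces $s'=0$. For $h=8$, the section $s'$ lies in a fixed space spanned by the pencil $(t-f_2)H^0(K-2A)$ and at most one section not divisible by $t-f_2$. The pencil gives a non-constant function on $C_2$, and the extra section gives a ratio which depends on $t$. So no non-zero member of this space is singular at a general point.
\qed

\medskip
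To bound $Z_1$ we specialize the points. First take $t_3=t_4=t_5$, keeping the $p_i$ distinct and the $q_i$ distinct. Then let $\epsilon=t_1-t_2$ tend to $0$, in such a way that $p_1,p_2$ tend to the same point $p$ while $q_1,q_2$ remain distinct. All other choices are general.

The dimension of $Z_1$ does not change if we replace its equation by $\epsilon Q(s_1)=Q(s_2)$. Since $s_1$ vanishes to order $4$ on the diagonal, $Q(s_1)_{12}=O(\epsilon^2)$. So in the limit the equation becomes
\begin{equation}\label{match}
Q(s_2)=\alpha_{12}\cdot v,\qquad v=\sum_{j\geq 3}(\Res_{p_j}\eta)\,e_j\in V_{\{3,\dots,8\}} .
\end{equation}
Here the product is symmetric, and the form $\eta=s_1(p,\cdot)$ is the coefficient of $dt/(t-t_1)^2$ in $s_1$ at $p$; it is regular at $p$. The next two lemmas concern this limit configuration.

\begin{LEM}\label{tetra}
Let $s\in I_4(K_{C_2}+D_2)$ satisfy $Q(s)=\alpha_{12}\cdot v$ with $v\in V_{\{3,\dots,8\}}$. Then
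\begin{equation}\label{moments}
\sum_{j\geq 3}\frac{v_j}{t_j-t_1}=\sum_{j\geq 3}\frac{v_j}{(t_j-t_1)^2}=0 .
\end{equation}
Moreover $s=0$ if $h=7$ or if $v=0$.
\end{LEM}

\proof
\emph{Step 1: $s$ is divisible by $t-t'$.} As in Lemma \ref{seq}, $s$ defines a matrix $\sigma$. The sum of its entries is $\sum Q(s)_{ij}/((t-t_i)(t-t_j))$, which is zero because $t_1=t_2$. Also $Q(s)_{ij}=0$ whenever $t_i=t_j$. So $\sigma$ is a section of $P_4(C_2)(-4)$ with at most simple poles at the $t_i$, and these occur only in the rows and columns of the points $q_i$.

We show that such a section is zero. The weight of $C_2$ is $3+3+4$ or $3+4+4$, so $C_2$ degenerates to a union of stars of weight $3$ and squares. For these $P_4$ is trivial. By Remark \ref{variants}(a) we may therefore work on the trivial cover. Put $q_1,q_2,q_6,q_7,q_8$ on the sheets $1,2,1,3,4$. A non-zero entry is $O(t^{-4})$, so it needs four poles. This leaves only $\sigma_{13}$, with poles at $t_1,t_3,t_6,t_7$, and $\sigma_{14}$, with poles at $t_1,t_3,t_6,t_8$. Their sum is zero, so both vanish. Thus $s=(t-t')s'$ with $s'\in I_3(K+D_2-A)$.

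\emph{Step 2: $s'$ is divisible by $t-t'$.} The skew matrix $Q'=Q(s')$ has zero row sums and satisfies $(t_i-t_j)Q'_{ij}=Q(s)_{ij}$. The matrix $\sigma'$ defined by $s'$ is a section of $P_3(C_2)(-6)$ with at most the following poles.
\begin{itemize}
\item At $t_j$, for $j=6,7,8$, it has a simple pole with residue in $U_a$, where $a$ is the sheet of $q_j$. Indeed the residue of $s'$ along $q_j$ is a form vanishing at $q_j$. Its only poles are at $q_1,q_2$, with opposite residues, so its trace is zero.
\item At $t_3$ it has a double pole. The leading coefficient is supported on three sheets and has zero row sums. If these sheets are $2,3,4$, it is a multiple of $\phi=e_2\wedge e_3+e_3\wedge e_4+e_4\wedge e_2$.
\item At $t_1$, if $q_1,q_2$ lie on the sheets $1,2$, the entry $\sigma'_{12}$ has a double pole, $\sigma'_{34}$ is regular, and the other entries have simple poles.
\end{itemize}
Degenerate $C_2$ to the union of three covers. The first has weight $6$ and $P_3=\OO(1)^6$, and is given by (\ref{three}). The second is a star of weight $2$ with directrix $U_3$. The third is a star of weight $h-5$, whose directrix or limit directrix $U'$ is
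$$U'=U_4\ \ (h=7),\qquad U'=\langle\alpha_{13}\wedge e_2,\ \alpha_{13}\wedge e_4,\ e_3\wedge\alpha_{24}\rangle\ \ (h=8).$$
On the spine put $q_6,q_7,q_8$ on the sheets $1,2,3$ and let $t_6,t_7,t_8$ come together. By (\ref{three}) they then amount to a twist by $\OO(1)$. The first cover and the arbitrary simple pole at $t_3$ give two more such twists. After moving $t_1$ to infinity we are left with the functions
$$\sum_{i=1}^3\frac{u_i}{t-x_i},\qquad u_1\in U_3,\quad u_2\in U',\quad u_3\in\C\phi,$$
subject to
$$u_1+u_2+u_3\in\C\,e_1\wedge e_2,\qquad \sum x_i(u_i)_{34}=0 .$$

Let $h=7$. The functional $s_{31}+s_{32}+s_{34}-s_{41}-s_{42}$ kills $U_3$, $U_4$ and $e_1\wedge e_2$, but not $\phi$. The functional $s_{12}$ kills $U_3\oplus U_4$. So the first condition gives $u_i=0$ for all $i$.

Let $h=8$. The space $U'$ is the kernel of $(s_{13},\,s_{24},\,s_{12}+s_{14}+s_{32}+s_{34})$. This map sends $e_3\wedge\alpha_{12}$, $\phi$ and $e_1\wedge e_2$ to the independent vectors $(-1,0,-1)$, $(0,-1,0)$ and $(0,0,1)$. So the first condition gives $u_3=0$ and $u_1=-u_2\in\C\,e_3\wedge\alpha_{24}$. The second condition then gives $u_1=0$.

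Hence $\sigma'=0$, and $s=(t-t')^2s''$ with $s''\in I_2(K+D_2-2A)$.

\emph{Step 3: the residues of $s''$.} The symmetric matrix $Q''=Q(s'')$ has zero diagonal and satisfies $(t_i-t_j)^2Q''_{ij}=Q(s)_{ij}$. The residue theorem gives $\sum_jQ''_{ij}=\sum_jt_jQ''_{ij}=0$. For $i=1,2$ these relations read
$$\sum_{j\geq 3}\frac{v_j}{t_j-t_1}=0,\qquad Q''_{12}\pm\sum_{j\geq 3}\frac{v_j}{(t_j-t_1)^2}=0 .$$
This proves (\ref{moments}), and also $Q''_{12}=0$. The block of $Q''$ on $\{3,4,5\}$ is symmetric with zero diagonal and zero row sums, so it vanishes. Therefore $Q''=\alpha_{12}\cdot v''$, where $v''_j=v_j/(t_j-t_1)^2$.

Put $B=K-2A+q_1+q_2$ if $h=7$, and $B=K-2A$ if $h=8$ and $v=0$. In both cases $h^0(B)=2$. By the shape of $Q''$, the quadric $s''$ is the symmetrization of an element of the kernel of the multiplication map on $H^0(B)\otimes H^0(K+D_2-2A)$.

\emph{Step 4: $s''=0$ in these two cases.} We first check that $|B|$ has no base points. Let $h=7$. By the residue theorem $q_1,q_2$ are not base points. So a base point $x$ lies in the unique divisor of $|K-2A|$, and $h^0(2A+x)=4$. By Riemann--Roch, $|2A+x|$ does not separate the general pair $q_1,q_2$ of points in a fibre. It is then composed with $f_2$ and has degree at least $12$, which is absurd. For $h=8$, identify such a pair on a curve of genus $7$ and smooth the node. The number $h^0(K-2A)$ stays equal to $2$, so global generation is preserved.

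By the base point free pencil trick (\cite[p.~126]{acgh}), the kernel in Step 3 is $H^0(D_2-q_1-q_2)$ for $h=7$ and $H^0(D_2)$ for $h=8$. We have $h^0(K-q_3-q_4-q_5)=h^0(K-A)=h-3$. The points $q_1,q_2$ impose two conditions on this space because $E\geq 3$, and $q_6,q_7,q_8$ are general. So by Riemann--Roch the kernel has dimension one. It is spanned by the skew element of $H^0(B)^{\otimes 2}$, and thus $s''=0$.
\qed

\begin{LEM}\label{quartic}
Let $s_1\in I_4(K_{C_1}+D_1)$ and define $v$ as in (\ref{match}). If (\ref{moments}) holds and $v_3=0$, then $s_1=0$.
\end{LEM}

\proof
The trace of $\eta$ is $\sum v_j\,dt/(t-t_j)$. So (\ref{moments}) says that $(t-t_6)(t-t_7)\tr\eta$ vanishes doubly at $t_1$. Let $p+p'+p''$ be the fibre of $f_1$ through $p$, and let $p_6,p_7$ tend to $p'$. In the limit this condition says that $\eta$ vanishes doubly at $p'$ as a section of
$$L=K+D_1=K+A+2p+2p'+p_8 .$$
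Neither $L$ nor this condition depends on the general point $p_3$. It is thus enough to show that the condition defines a one-dimensional subspace of $I_4(L)$, and that $s_1(p,\cdot)\neq 0$ for every non-zero $s_1\in I_4(L)$.

On the symmetric square of $C_1$ let $T_x$ be the curve $x+C_1$, and extend this notation linearly to divisor classes. Let $\delta$ be the usual half of the class of the diagonal, so that $I_m(L)=H^0(T_L-m\delta)$. Let $\iota$ be the involution $x+y\mapsto K-x-y$. The system $|T_K-\delta|$ sends $x+y$ to the line it spans, so $T_x+\iota^*T_x=T_K-\delta$ for every $x$. Put $M=4K-L=3o+2p''-p_8$, which has degree $4$. Then $T_L-4\delta=\iota^*T_M$, and so
$$I_4(L)\cong S^2H^0(M).$$

The bundles $M-2o$, $M-o-p''$ and $M-2p''$ have no sections, because $p_8$ is general and none of the divisors $o+2p''$, $2o+p''$, $3o$ lies on a line. Hence $h^0(M)=2$, and the map to $\proj^2$ given by $S^2H^0(M)$ is an immersion at $o+p''=\iota(p+p')$. Our condition is the vanishing on a scheme of length two at $p+p'$. So it defines a one-dimensional subspace.

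Finally, let $s_1\neq 0$ correspond to the symmetric form $\beta$ on $H^0(M)^*$, and suppose that $s_1(p,\cdot)=0$. The three points of a general divisor of $|K-p|$ then give three vectors of $H^0(M)^*$ which are non-isotropic and pairwise orthogonal for $\beta$. This is impossible in dimension two.
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{seven}.}
By Proposition \ref{nineteen}, only $g=17,18$ remain. Consider the pairs $(s_1,s_2)$ which satisfy (\ref{match}).

If $h=7$, Lemma \ref{tetra} gives $s_2=0$. So $v=0$, and $s_1=0$ by Lemma \ref{quartic}. If $h=8$ and $v_3=0$, then $s_1=0$ by (\ref{moments}) and Lemma \ref{quartic}. So $v=0$, and $s_2=0$ by Lemma \ref{tetra}.

By semicontinuity, $\dim Z_1\leq h-7$ for general data. Lemmas \ref{limit} and \ref{zzero} now give $\dim\ker\mu_2\leq g-17$. Thus $\mu_2$ is injective for $g=17$. For $g=18$ its rank is at least $\binom{16}{2}-1=119=h^0(4K)$, so it is surjective.
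\qed

\end{document}
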